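\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\Ang}{\mathsf{Ang}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\UC}{U_{\mathrm{CvM}}}
\newcommand{\phC}{\phi_{\mathrm{CvM}}}
\newcommand{\phE}{\phi_{\mathrm{Energy}}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Minimax Optimality for the\\[.3em] Projection-Averaging Cram\'er--von Mises Test}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
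\end{center}

\begin{abstract}
Kim, Balakrishnan and Wasserman showed that the permutation test based on their projection-averaging Cram\'er--von Mises statistic is minimax rate optimal in every dimension and for all sample sizes. We give a short proof that needs neither the variance of a $U$-statistic nor any counting of index patterns. The univariate Cram\'er--von Mises distance is symmetric and Lipschitz in one argument, hence Lipschitz in both. This yields a single exponential inequality which, averaged over directions, controls both the statistic and its permutation critical value. The constants are explicit and have the optimal dependence on the two error probabilities. We also recover the closed form of the distance, consistency against fixed alternatives and robustness to contamination.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_m$ and $Y_1,\ldots,Y_n$ be independent i.i.d.\ samples from distributions $P_X$ and $P_Y$ on $\mathbb{R}^d$, where $m,n\geq 2$. The two-sample problem is to test
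\[
H_0: P_X=P_Y \quad\text{versus}\quad H_1: P_X\neq P_Y .
\]
For a unit vector $\beta$, write $F_\beta$ and $G_\beta$ for the distribution functions of $\beta^\top X_1$ and $\beta^\top Y_1$, and let $\lambda$ be the uniform probability measure on the unit sphere. \citet{kbw20}, hereafter KBW, measure departures from $H_0$ by the multivariate Cram\'er--von Mises (CvM) distance $W_d=W_d(P_X,P_Y)$, given by
\begin{equation}\label{eq:W}
W_d^2=\int_{\mathbb{S}^{d-1}}\int_{\mathbb{R}}(F_\beta-G_\beta)^2\,d\{\vartheta F_\beta+(1-\vartheta)G_\beta\}\,d\lambda(\beta),\qquad 0<\vartheta<1 .
\end{equation}
We keep their standing assumption:
\begin{equation}\label{eq:cont}
F_\beta \text{ and } G_\beta \text{ are continuous for $\lambda$-almost every } \beta .
\end{equation}
Their test calibrates an unbiased estimator $\UC$ of $W_d^2$ by permutations. The main finite-sample guarantee for this test is that it detects every alternative for which $W_d$ exceeds a dimension-free multiple of
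\[
\delta:=\frac{1}{\sqrt m}+\frac{1}{\sqrt n},
\]
and that no test achieves a better rate (Theorems 4.1 and 4.2 of KBW; numbers refer to the arXiv version). Our aim is to prove this theorem by a simpler route.

The difficulty is that the weight in \eqref{eq:W} depends on the distributions being compared. Thus $W_d$ is not presented as a fixed norm of $P_X-P_Y$, and in the statistic the weight is itself random. We get around this by replacing one distribution at a time with its empirical version, using the \emph{other} one as the weight. In each replacement the weight is independent of the sampling error, so only a binomial proportion has to be controlled.

\subsection{Summary of our results}

\begin{itemize}
\item \textbf{One exponential inequality} (Section~\ref{sec:pp}): We prove a sub-Gaussian bound for the empirical CvM distance on the line. Jensen's inequality carries it to $\mathbb{R}^d$, under both the sampling distribution and the permutation distribution. The closed form of $W_d$ (Theorem 2.1 of KBW) is obtained along the way.
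\item \textbf{Minimax optimality} (Section~\ref{sec:minimax}): For all $d,m,n$, the level $\alpha$ permutation test has type II error below $\zeta$ whenever
\[
W_d\geq\Big(\sqrt{\log(3/\alpha)}+\sqrt{\log(2/\zeta)}\Big)\,\delta .
\]
A lower bound shows that the rate $\delta$ and the order of both logarithmic terms are optimal.
\item \textbf{Robustness} (Section~\ref{sec:robust}): We deduce the contamination theorem (Theorem 3.1 of KBW). Its negative half, on the energy test, is proved separately and without their moment assumption.
\end{itemize}
Beyond the inequalities of Jensen, Markov and Minkowski, the upper bound uses only Hoeffding's lemma. No result of KBW is assumed. Their limit distributions, high-dimensional asymptotics and extensions to other statistics are not treated here.

\subsection{Literature review}

The only earlier proof of the upper bound that we know is that of KBW. It rewrites $\UC$ with a kernel of order $(3,3)$, applies the variance formula for two-sample $U$-statistics, and bounds the first-order variance components by the mean. A second calculation bounds the permutation variance by classifying the overlaps between two sets of six indices. Chebyshev's inequality then gives a separation constant that is polynomial in $1/\alpha$ and $1/\zeta$. \citet{kbw22} developed this approach into a general two moments method, and added exponential bounds for permuted degenerate $U$-statistics through a coupling. Our proof needs none of these steps.

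Applying the triangle inequality to a plug-in distance is a familiar device when the metric is fixed in advance; see \citet{gretton12} for the maximum mean discrepancy. Permutation tests of this type are analyzed by \citet{kimschrab} for kernel distances, by \citet{maillard} for integral probability metrics and by \citet{tran} for the sliced Wasserstein distance. These papers control the critical value with concentration inequalities for permuted statistics. Averages of projected Kolmogorov--Smirnov distances are studied by \citet{najman}.

Our univariate ingredients are classical. The probabilistic form of the CvM distance goes back to \citet{lehmann51}; see also \citet{baringhaus} and \citet{klebanov}. Its expression through the P--P plot is also well known; see, for example, \citet{auricchio}. So is the fact that the permutation law of a rank statistic is its null law. The angle formula \eqref{eq:wedge} is due to \citet{escanciano}, and the pair of distributions in our lower bound is adapted from KBW. What we add is the use of the P--P identity for step functions in the replacement argument of Lemma~\ref{lem:exp}, and the observation that this one lemma also bounds the multivariate critical value.

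\paragraph{Outline.} Section~\ref{sec:pp} contains the basic inequalities, and Section~\ref{sec:minimax} proves the main theorem. Section~\ref{sec:robust} treats contamination. The argument for the energy test, which the main theorem does not use, is in Appendix~\ref{app:energy}.

\paragraph{Notation.} Put $N=m+n$, $(m)_2=m(m-1)$ and $x_+=\max\{x,0\}$. The pooled sample is $(Z_1,\ldots,Z_N)=(X_1,\ldots,X_m,Y_1,\ldots,Y_n)$. We write $\mE_\beta$ for integration against $\lambda$, $\Ang(a,b)\in[0,\pi]$ for the angle between nonzero vectors, and $e_1$ for the first coordinate vector. For a distribution function $F$, let $F^{-1}(u)=\inf\{t:F(t)\geq u\}$. The standard normal distribution function is $\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha)$. By \eqref{eq:cont} and Fubini's theorem, almost surely the numbers $\beta^\top Z_1,\ldots,\beta^\top Z_N$ are distinct for almost every $\beta$. We work on this event throughout.

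\section{Projection Averaging and the P--P Plot}\label{sec:pp}

For any two distribution functions $F$ and $G$ on $\mathbb{R}$, let $w(F,G)$ be the $L^2$ distance between the P--P plot and the diagonal:
\[
w(F,G):=\Big(\int_0^1\{u-G(F^{-1}(u))\}^2\,du\Big)^{1/2}.
\]
Since $F^{-1}$ maps the uniform law to $F$, the triangle inequality gives, for any third distribution function $G'$,
\begin{equation}\label{eq:lip}
|w(F,G)-w(F,G')|\leq\|G-G'\|_{L^2(F)} .
\end{equation}
The next identity lets us use \eqref{eq:lip} in the first argument as well. It does not require continuity.

\begin{lemma}[Symmetry]\label{lem:sym}
If $F$ and $G$ have no common atom, then
\begin{equation}\label{eq:sym}
w^2(F,G)=\int F^2\,dG+\int G^2\,dF-\frac23 .
\end{equation}
In particular, $w(F,G)=w(G,F)$.
\end{lemma}

\begin{proof}
Put $g=G\circ F^{-1}$, so that $\int G^2\,dF=\int_0^1g^2\,du$. Let $M$ be the maximum of two independent draws from $F$, and let $\eta\sim G$ be independent of $M$. Then $M$ is distributed as $F^{-1}(V)$, where $V$ has density $2u$ on $(0,1)$. Also $\mP(M=\eta)=0$. Hence
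\[
\int F^2\,dG=\mP(M\leq\eta)=1-\mP(\eta\leq M)=1-\int_0^1 2u\,g(u)\,du .
\]
Substitute both expressions into $w^2=\frac13-\int_0^12ug\,du+\int_0^1g^2\,du$.
\end{proof}

If $F$ and $G$ are continuous, then $F(F^{-1}(u))=u$, so $w^2(F,G)=\int(F-G)^2\,dF$. By symmetry this also equals $\int(F-G)^2\,dG$. Therefore, for every $\vartheta$,
\begin{equation}\label{eq:Ww}
W_d^2=\mE_\beta\,w^2(F_\beta,G_\beta).
\end{equation}
To express such averages by angles, note that for nonzero $a,b\in\mathbb{R}^d$,
\begin{equation}\label{eq:wedge}
\lambda\{\beta:\beta^\top a\leq0,\ \beta^\top b\leq0\}=\frac12-\frac{\Ang(a,b)}{2\pi}.
\end{equation}
For $d=1$ this is immediate. For $d\geq2$, the projection of $\beta$ onto a plane containing $a$ and $b$ has a uniform direction, and the two conditions describe half circles that overlap in an arc of length $\pi-\Ang(a,b)$.

\begin{remark}[Closed form]
Since $\int F_\beta^2\,dG_\beta=\mP\{\beta^\top(X_1-Y_1)\leq0,\ \beta^\top(X_2-Y_1)\leq0\}$, and likewise with the samples exchanged, \eqref{eq:sym}--\eqref{eq:wedge} and Fubini's theorem give Theorem 2.1 of KBW:
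\[
W_d^2=\frac13-\frac{1}{2\pi}\mE\,\Ang(X_1-Y_1,X_2-Y_1)-\frac{1}{2\pi}\mE\,\Ang(Y_1-X_1,Y_2-X_1).
\]
\end{remark}

\subsection{Test Statistic and an Exponential Inequality}

The statistic of KBW is the unbiased estimator of this closed form:
\[
\UC=\frac13-\sum_{i\neq i'}\sum_{j}\frac{\Ang(X_i-Y_j,X_{i'}-Y_j)}{2\pi\,(m)_2\,n}-\sum_{i}\sum_{j\neq j'}\frac{\Ang(Y_j-X_i,Y_{j'}-X_i)}{2\pi\,m\,(n)_2}.
\]
Let $\hF_\beta$ and $\hG_\beta$ be the empirical distribution functions of the two projected samples. We compare $\UC$ with the square of the plug-in distance
\[
\hW:=\big\{\mE_\beta\,w^2(\hF_\beta,\hG_\beta)\big\}^{1/2}.
\]

\begin{lemma}[Comparison]\label{lem:comp}
We have $0\leq\hW^2-\UC\leq\delta^2/2$.
\end{lemma}

\begin{proof}
If a fraction $x$ of $m$ points lies in $(-\infty,t]$, then the fraction of ordered pairs of distinct points that both lie there is $x(mx-1)/(m-1)=x^2-x(1-x)/(m-1)$. So \eqref{eq:wedge} gives
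\[
\UC=\mE_\beta\bigg[\int\Big\{\hF_\beta^2-\frac{\hF_\beta(1-\hF_\beta)}{m-1}\Big\}d\hG_\beta+\int\Big\{\hG_\beta^2-\frac{\hG_\beta(1-\hG_\beta)}{n-1}\Big\}d\hF_\beta\bigg]-\frac23 .
\]
By \eqref{eq:sym}, the difference $\hW^2-\UC$ lies between $0$ and $\frac{1}{4(m-1)}+\frac{1}{4(n-1)}\leq\frac{1}{2m}+\frac{1}{2n}\leq\delta^2/2$.
\end{proof}

The following univariate lemma is the core of the proof. It uses Hoeffding's lemma \citep{hoeffding}: if $V$ takes values in $[0,1]$, then $\mE e^{s(V-\mE V)}\leq e^{s^2/8}$ for all real $s$.

\begin{lemma}[Exponential inequality]\label{lem:exp}
Let $\hF$ and $\hG$ be the empirical distribution functions of independent samples of sizes $m$ and $n$ from continuous distribution functions $F$ and $G$. Then
\[
\mE\exp\big[\{w(\hF,\hG)-w(F,G)\}^2/\delta^2\big]\leq\sqrt2 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:sym} applies to $(F,\hG)$ and, almost surely, to $(\hF,\hG)$. With \eqref{eq:lip} it gives
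\begin{align*}
|w(\hF,\hG)-w(F,G)|&\leq|w(\hG,\hF)-w(\hG,F)|+|w(F,\hG)-w(F,G)|\\
&\leq\|\hF-F\|_{L^2(\hG)}+\|\hG-G\|_{L^2(F)}=:A+B .
\end{align*}
Fix $t$, and let $\xi\sim N(0,1)$ be independent of the data. The standard Gaussian linearization of a square, followed by Hoeffding's lemma, yields
\[
\mE e^{m\{\hF(t)-F(t)\}^2}=\mE e^{\sqrt{2m}\,\xi\{\hF(t)-F(t)\}}\leq\mE e^{\xi^2/4}=\sqrt2 .
\]
Because $\hG$ is independent of $\hF$, Jensen's inequality gives $\mE e^{mA^2}\leq\mE\int e^{m(\hF-F)^2}d\hG\leq\sqrt2$. In the same way $\mE e^{nB^2}\leq\sqrt2$. Finally, $(A+B)/\delta$ is a convex combination of $\sqrt m\,A$ and $\sqrt n\,B$, and $x\mapsto e^{x^2}$ is convex.
\end{proof}

\subsection{Critical Value and Permutation Test}

Let $\varpi$ be a uniform random permutation of $\{1,\ldots,N\}$. We write $\mP_\varpi$ and $\mE_\varpi$ for probability and expectation over $\varpi$ with the data held fixed. A superscript $\varpi$ marks a quantity computed from the samples $(Z_{\varpi(1)},\ldots,Z_{\varpi(m)})$ and $(Z_{\varpi(m+1)},\ldots,Z_{\varpi(N)})$. For $\alpha\in(0,1)$, the permutation test is
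\[
\phC=\ind(\UC>c_\alpha),\qquad c_\alpha=\inf\{t:\mP_\varpi(\UC^\varpi\leq t)\geq1-\alpha\}.
\]
It has level $\alpha$. Indeed, $c_\alpha$ is unchanged when the data are permuted, so under $H_0$ exchangeability gives $\mP(\UC>c_\alpha)=\mE\,\mP_\varpi(\UC^\varpi>c_\alpha)\leq\alpha$.

We now apply Lemma~\ref{lem:exp} twice, once to the true distributions and once with $F=G$.

\begin{proposition}\label{prop:two}
Under \eqref{eq:cont},
\begin{enumerate}
\item[(a)] $\mE\exp\{(\hW-W_d)^2/\delta^2\}\leq\sqrt2$;
\item[(b)] $c_\alpha\leq\delta^2\log(\sqrt2/\alpha)$ almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:Ww} and the triangle inequality in $L^2(\lambda)$,
\[
(\hW-W_d)^2\leq\mE_\beta\{w(\hF_\beta,\hG_\beta)-w(F_\beta,G_\beta)\}^2 .
\]
Divide by $\delta^2$, exponentiate, and move $\mE_\beta$ outside by Jensen's inequality. Then apply Lemma~\ref{lem:exp} in each direction.

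(b) Fix the data and a direction $\beta$ without ties. The value of $w(\hF_\beta^\varpi,\hG_\beta^\varpi)$ depends only on which $m$ of the $N$ ranks go to the first sample. Under $\mP_\varpi$ this set of ranks is uniformly distributed, exactly as it is for two independent samples from one continuous $F$. Since $w(F,F)=0$, Lemmas~\ref{lem:comp} and~\ref{lem:exp} and Jensen's inequality give
\[
\mE_\varpi\exp(\UC^\varpi/\delta^2)\leq\mE_\beta\,\mE_\varpi\exp\{w^2(\hF_\beta^\varpi,\hG_\beta^\varpi)/\delta^2\}\leq\sqrt2 .
\]
By Markov's inequality, $\mP_\varpi\{\UC^\varpi>\delta^2\log(\sqrt2/\alpha)\}\leq\alpha$.
\end{proof}

\section{Minimax Optimality}\label{sec:minimax}

Let $\mathcal{F}(\epsilon)$ be the set of pairs $(P_X,P_Y)$ that satisfy \eqref{eq:cont} and $W_d(P_X,P_Y)\geq\epsilon$. We ask how large $\epsilon$ must be for a level $\alpha$ test to have type II error below $\zeta$ on all of $\mathcal{F}(\epsilon)$. The two theorems of this section show that the answer is of order $\delta$. They hold for all $d\geq1$ and $m,n\geq2$, with no condition on $m/n$.

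\subsection{Lower Bound}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $0<\zeta<1-\alpha$, so that $s:=z_\alpha+z_\zeta>0$. Put $b=\frac18\min\{s,\sqrt m,\sqrt n\}$. Then every level $\alpha$ test $\phi$ satisfies
\[
\sup_{(P_X,P_Y)\in\mathcal{F}(b\delta)}\mP(\phi=0)\geq\zeta .
\]
In particular, the same holds with the smaller constant $\frac18\min\{s,1\}$, which depends only on $\alpha$ and $\zeta$.
\end{theorem}

\begin{proof}
By symmetry assume $m\leq n$, and put $\mu=s/\sqrt m$. Let $P_X$ and $P_Y$ be the laws of $(\xi+\mu)e_1$ and $\xi e_1$, where $\xi\sim N(0,1)$. Almost every $\beta$ has $\beta^\top e_1\neq0$, so \eqref{eq:cont} holds. For such $\beta$, the Cauchy--Schwarz inequality gives
\[
w(F_\beta,G_\beta)\geq\Big|\frac12-\int_0^1G_\beta\circ F_\beta^{-1}\,du\Big|=\Big|\frac12-\mP(\beta^\top Y_1\leq\beta^\top X_1)\Big|=\Phi(\mu/\sqrt2)-\frac12 .
\]
The function $\Phi$ is increasing and concave on $[0,\infty)$, and $\Phi(1/\sqrt2)>3/4$. Hence $W_d\geq\min\{\mu,1\}/4\geq b\delta$, where we used $m^{-1/2}\geq\delta/2$.

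Now test this pair against the null under which both samples come from $P_Y$. By the Neyman--Pearson lemma, the most powerful level $\alpha$ test rejects when $m^{-1/2}\sum_ie_1^\top X_i>z_\alpha$. Its type II error is $\Phi(z_\alpha-s)=\zeta$.
\end{proof}

\subsection{Upper Bound}

\begin{theorem}[Upper bound]\label{thm:upper}
For every pair $(P_X,P_Y)$ satisfying \eqref{eq:cont},
\begin{equation}\label{eq:power}
\mP(\phC=0)\leq\sqrt2\,\exp\Big\{-\Big(W_d/\delta-\sqrt{\log(3/\alpha)}\Big)_+^2\Big\}.
\end{equation}
Consequently, for any $\zeta\in(0,1)$ and $c\geq\sqrt{\log(3/\alpha)}+\sqrt{\log(2/\zeta)}$,
\[
\sup_{(P_X,P_Y)\in\mathcal{F}(c\delta)}\mP(\phC=0)<\zeta .
\]
\end{theorem}

\begin{proof}
If the test does not reject, then Lemma~\ref{lem:comp} and Proposition~\ref{prop:two}(b) give
\[
\hW^2\leq c_\alpha+\delta^2/2\leq\delta^2\log(\sqrt{2e}/\alpha)\leq\delta^2\log(3/\alpha).
\]
In that case $|\hW-W_d|/\delta\geq\big(W_d/\delta-\sqrt{\log(3/\alpha)}\big)_+$. Markov's inequality and Proposition~\ref{prop:two}(a) now prove \eqref{eq:power}. On $\mathcal{F}(c\delta)$ its right side is at most $\zeta/\sqrt2$.
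\end{proof}

\begin{remark}
For $\alpha\leq1/4$, the ratio $z_\alpha/\sqrt{\log(3/\alpha)}$ is bounded above and below by positive universal constants. So if $\alpha,\zeta\leq1/4$ and $z_\alpha+z_\zeta\leq\min\{\sqrt m,\sqrt n\}$, the two theorems match up to a universal factor, jointly in $m,n,\alpha$ and $\zeta$.
\end{remark}

\section{Robustness}\label{sec:robust}

Consider the contamination model
\begin{equation}\label{eq:contam}
P_X=(1-\epsilon)Q_X+\epsilon R,\qquad P_Y=(1-\epsilon)Q_Y+\epsilon R .
\end{equation}
Here $Q_X\neq Q_Y$ and $\epsilon\in[0,1)$ are fixed, while $R$ may depend on $m$ and $n$. As in \eqref{eq:cont}, almost all projections of these distributions are continuous. Let $\phE$ be the level $\alpha$ permutation test based on the energy statistic
\[
U_{\mathrm{Energy}}=\frac{2}{mn}\sum_{i,j}\|X_i-Y_j\|-\frac{1}{(m)_2}\sum_{i\neq i'}\|X_i-X_{i'}\|-\frac{1}{(n)_2}\sum_{j\neq j'}\|Y_j-Y_{j'}\| .
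\]

\begin{theorem}[Robustness]\label{thm:robust}
In model \eqref{eq:contam}:
\begin{enumerate}
\item[(a)] $\inf_R\mE\,\phC\to1$ as $m,n\to\infty$. In particular, taking $\epsilon=0$, the test is consistent against every fixed alternative satisfying \eqref{eq:cont}.
\item[(b)] If $\epsilon>0$ and $m/N$ tends to a limit in $(0,1)$, then $\inf_R\mE\,\phE\leq\alpha+O(N^{-1/3})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that $W_d(Q_X,Q_Y)>0$. Suppose that $F$ and $G$ are continuous and $w(F,G)=0$. For almost every $u\in(F(t),1)$ we have $G(t)\leq G(F^{-1}(u))=u$. So $G\leq F$, and $F=G$ by symmetry. Thus $W_d(Q_X,Q_Y)=0$ would make almost all projections of $Q_X$ and $Q_Y$ agree. Their characteristic functions would then agree on a dense set, and hence everywhere, contrary to $Q_X\neq Q_Y$.

In \eqref{eq:W}, contamination multiplies $F_\beta-G_\beta$ by $1-\epsilon$, and the new weight is at least $1-\epsilon$ times the old one. Therefore
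\[
W_d(P_X,P_Y)\geq(1-\epsilon)^{3/2}\,W_d(Q_X,Q_Y)\qquad\text{for every } R .
\]
Since $\delta\to0$, part (a) follows from \eqref{eq:power}. Part (b) is proved in Appendix~\ref{app:energy}.
\end{proof}

\begin{remark}
The exponent $3/2$ is attained when $d=1$ and $R$ is supported to the right of $Q_X$ and $Q_Y$. Remark 3.2 of KBW states the inequality with exponent $1$. The difference does not affect their conclusions.
\end{remark}

\section{Concluding Remarks}

The upper bound is in essence a univariate result. The passage to $\mathbb{R}^d$ used only the triangle inequality and Jensen's inequality, so the dependence between different projections never had to be examined. The geometry of the sphere entered only through the formula for $\UC$ in terms of angles. Theorem~\ref{thm:upper} therefore remains true for any fixed probability measure on directions that satisfies \eqref{eq:cont}, provided that $\UC$ is defined by the display in the proof of Lemma~\ref{lem:comp}.

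\appendix

\section{Proof of Theorem~\ref{thm:robust}(b)}\label{app:energy}

As in KBW, we let the contamination dominate all pairwise distances. We take this limit at fixed $N$, which avoids the asymptotic theory of degenerate $U$-statistics.

Let $R=N(\sigma e_1,I_d)$. Generate the data as $Z_i=V_i+\sigma L_ie_1$, where the pairs $(L_i,V_i)$ are independent and $L_i\sim\mathrm{Bernoulli}(\epsilon)$. Given $L_i=1$, draw $V_i$ from $N(0,I_d)$. Given $L_i=0$, draw it from $Q_X$ if $i\leq m$ and from $Q_Y$ otherwise. Then $\|Z_i-Z_j\|/\sigma\to|L_i-L_j|$ as $\sigma\to\infty$.

Let $T$ and $\tau$ be the energy statistic and its permutation critical value, computed from $L_1,\ldots,L_N$. There are finitely many permutations and order statistics are continuous. So $U_{\mathrm{Energy}}$ and its critical value, divided by $\sigma$, converge to $T$ and $\tau$. If $T<\tau$, the test therefore accepts for all large $\sigma$. By Fatou's lemma and the exchangeability of the $L_i$,
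\[
\inf_R\mE\,\phE\leq\mP(T\geq\tau)\leq\alpha+\mP(T=\tau).
\]

It remains to bound the probability of a tie. Put $S=\sum_{i\leq m}L_i$, $S'=\sum_{i>m}L_i$ and $K=S+S'$. Then $\tau$ is a function of $K$, and
\[
T=\frac{2\{S(n-S')+S'(m-S)\}}{mn}-\frac{2S(m-S)}{(m)_2}-\frac{2S'(n-S')}{(n)_2}.
\]
For fixed $K$ this is a quadratic in $S$ with leading coefficient $4/(mn)+2/(m)_2+2/(n)_2>0$. Hence each value of $K$ allows at most two pairs $(S,S')$ with $T=\tau$. The variables $S$ and $S'$ are independent binomials whose point masses are $O(N^{-1/2})$ by Stirling's formula, so each pair has probability $O(N^{-1})$. By Chebyshev's inequality,
\[
\mP(T=\tau)\leq\mP(|K-\epsilon N|>N^{2/3})+2(2N^{2/3}+1)\,O(N^{-1})=O(N^{-1/3}).
\]
This proves the claim. \qed

\begin{thebibliography}{99}

\bibitem[Auricchio et~al.(2025)]{auricchio}
Auricchio, G., Bernardelli, A.~E., Giudici, P. and Toscani, G. (2025). On rank graduation metrics for high dimensional ordinal data. arXiv:2511.23100.

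\bibitem[Baringhaus and Henze(2017)]{baringhaus}
Baringhaus, L. and Henze, N. (2017). Cram\'er--von Mises distance: probabilistic interpretation, confidence intervals, and neighbourhood-of-model validation. \emph{Journal of Nonparametric Statistics}, 29:167--188.

\bibitem[Escanciano(2006)]{escanciano}
Escanciano, J.~C. (2006). A consistent diagnostic test for regression models using projections. \emph{Econometric Theory}, 22:1030--1051.

\bibitem[Gretton et~al.(2012)]{gretton12}
Gretton, A., Borgwardt, K.~M., Rasch, M.~J., Sch\"olkopf, B. and Smola, A. (2012). A kernel two-sample test. \emph{Journal of Machine Learning Research}, 13:723--773.

\bibitem[Hoeffding(1963)]{hoeffding}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30.

\bibitem[Kim et~al.(2020)]{kbw20}
Kim, I., Balakrishnan, S. and Wasserman, L. (2020). Robust multivariate nonparametric tests via projection averaging. \emph{The Annals of Statistics}, 48:3417--3441. arXiv:1803.00715.

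\bibitem[Kim et~al.(2022)]{kbw22}
Kim, I., Balakrishnan, S. and Wasserman, L. (2022). Minimax optimality of permutation tests. \emph{The Annals of Statistics}, 50:225--251.

\bibitem[Kim and Schrab(2023)]{kimschrab}
Kim, I. and Schrab, A. (2023). Differentially private permutation tests. arXiv:2310.19043.

\bibitem[Klebanov and Volchenkova(2018)]{klebanov}
Klebanov, L.~B. and Volchenkova, I.~V. (2018). A new convexity-based inequality, characterization of probability distributions and some free-of-distribution tests. arXiv:1805.06483.

\bibitem[Lehmann(1951)]{lehmann51}
Lehmann, E.~L. (1951). Consistency and unbiasedness of certain nonparametric tests. \emph{The Annals of Mathematical Statistics}, 22:165--179.

\bibitem[Maillard and Saumard(2026)]{maillard}
Maillard, G. and Saumard, A. (2026). Concentration of the bootstrap empirical process, with applications to statistical inference. arXiv:2603.29415.

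\bibitem[Najman and Svarc(2026)]{najman}
Najman, F.~A. and Svarc, M. (2026). Mixed Gaussian projections for two-sample testing of functional data. arXiv:2608.06542.

\bibitem[Tran and Schreuder(2025)]{tran}
Tran, B.~T. and Schreuder, N. (2025). Minimax-optimal two-sample test with sliced Wasserstein. arXiv:2510.27498.

\end{thebibliography}

\end{document}
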